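\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Tate's extension theorem over valuation rings}
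\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete defectless valued field with separably closed
residue field of characteristic $p$. We show that the generic fibre
functor on $p$-divisible groups over the valuation ring of $K$ is fully
faithful if and only if $K$ contains no perfectoid field. As a
consequence we determine the subgroups of $\RR$ which can replace $\ZZ$
as the value group in the extension theorems of Tate and de Jong, and in
the $p$-adic criterion for good reduction of abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $R$ be an integral domain with fraction field
$K$. We say that $R$ has the \emph{Tate property} if the injective map
$$
\Hom_R(G,H)\to\Hom_K(G_K,H_K)
$$
is bijective for all $p$-divisible groups $G$ and $H$ over $R$.
Noetherian normal domains have this property, by Tate \cite{Tate} in
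characteristic zero and by de Jong \cite{deJong} in characteristic $p$.
An arbitrary normal domain is an intersection of valuation rings, but
these need not have the Tate property: over $\mathbb C_p$ the groups
$\mu_{p^\infty}$ and $\QQ_p/\ZZ_p$ become isomorphic. We ask for which
valuation rings the two theorems remain true.

By a \emph{valued field} we mean a field $K$ with a non-trivial valuation
$v:K^*\to\RR$ of residue characteristic $p$. A complete valued field is
\emph{defectless} if the degree of each finite extension is the product
of its ramification index and its residue degree. All spherically
complete fields are defectless.

\begin{Thm}
\label{Th-main}
Let $K$ be a complete defectless valued field with separably closed
residue field. Then $\OO_K$ has the Tate property if and only if $K$
contains no perfectoid subfield.
\end{Thm}

Every valued field embeds into a field of this type with the same value
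group. This leads to a statement without hypotheses on completeness,
defect or residue field. For an abelian group $\Gamma$ let
$p^\infty\Gamma=\bigcap_np^n\Gamma$.

\begin{Thm}
\label{Th-groups}
Let $\Gamma$ be a non-zero subgroup of $\RR$.
\begin{enumerate}
\item The Tate property holds for all valuation rings of characteristic
$p$ with value group $\Gamma$ if and only if $p^\infty\Gamma=0$.
\item Assume that $1\in\Gamma$. The Tate property holds for all valuation
rings with value group $\Gamma$ and $v(p)=1$ if and only if
$1\notin p^\infty\Gamma$.
\end{enumerate}
\end{Thm}

For example, the Tate property holds for the valuation rings of the
maximal tame extension of $\FF_p((t))$ and of the Hahn field
$k((t^{\ZZ_{(p)}}))$.

For discrete $\Gamma$ these are the theorems of Tate and de Jong. In
characteristic $p$ the closest earlier work is that of Kedlaya
\cite{Ked-Fake}, who extends the full faithfulness results of
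\cite{deJong} and \cite{Ked-Full} to monomial valuations; these have
finitely generated value group. He proceeds through a local monodromy
theorem and points out that it is unclear how to prove one for arbitrary
valuations. In mixed characteristic, He \cite{He} generalises Tate's
computation of Galois cohomology to certain non-discretely valued fields,
and Proposition \ref{Pr-vanish} below is a result of the same kind. The
main new part of this article is the case of characteristic $p$, where we
also obtain a new proof of de Jong's theorem.

The criterion for good reduction of Grothendieck
\cite[Expos\'e IX]{SGA7} and de Jong \cite{deJong} extends as follows.

\begin{Thm}
\label{Th-good}
For a complete valued field $K$ with value group $\Gamma$ the following
are equivalent.
\begin{enumerate}
\item We have $p^\infty\Gamma=0$.
\item Every abelian variety over $K$ whose $p$-divisible group extends to
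$\OO_K$ has good reduction.
\end{enumerate}
\end{Thm}

\subsection*{Discs and rigid elements}

In characteristic $p$ a homomorphism of generic fibres is a Frobenius
invariant section $f$ of an $F$-crystal. As in \cite{deJong} we consider
the subspace $N$ which measures how far $f$ is from being overconvergent.
Since $\OO_K$ has no evident lift with Frobenius, we work over the Witt
vectors of the completed algebraic closure $C$ of $K$. If $f$ does not
extend, the Pl\"ucker vector of $N$ gives functions on the
Fargues--Fontaine disc which have zeros $z\in C$.

The fact that $f$ is defined over $K$, and not only over its perfection,
enters through homomorphisms from $K$ to a Tate algebra in one variable
$X$. The ring of integers of such an algebra has a lift with Frobenius
$X\mapsto X^p$, and this contraction trivialises the crystal. It follows
that the zeros $z$ do not move with $X$. For defectless fields this
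forces $z$ and all its $p$-power roots to lie in one finite extension of
$K$.

\subsection*{Complements}

Valuations of finite rank are treated in Corollary \ref{Co-domains}. For
an individual field with defect, or with arbitrary residue field, we get
only a sufficient condition: the Tate property holds if the field has an
extension as in Theorem \ref{Th-main} without perfectoid subfields.

\medskip

Embeddings of valued fields are isometric. For a complete valued field
$K$ we write $C$ for its completed algebraic closure and $\Gal_K$ for its
absolute Galois group. In characteristic $p$ the completed perfection of
$K$ is denoted $K'$.

%------------------------------------------------------------
\section{Defectless fields}

For a valued field $K$ let $\gr K$ be the graded ring associated to the
valuation, and let $\ini(b)\in\gr K$ be the initial form of $b\in K^*$.
Non-zero homogeneous elements are invertible, so graded modules are free.
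A complete field $K$ is defectless if and only if $[E:K]=[\gr E:\gr K]$
for all finite extensions $E$.

\begin{Defn}
A valued field satisfies (D) if it is complete and defectless and its
residue field is separably closed.
\end{Defn}

\begin{Lemma}
\label{Le-near}
Let $K$ satisfy \emph{(D)} and let $E$ be a finite extension. Then $E$
satisfies \emph{(D)}. Each $y\in E\setminus K$ has a nearest point $c$ in
$K$, and $\ini(y-c)\notin\gr K$.
\end{Lemma}

\begin{proof}
The first assertion holds because both degrees are multiplicative in
towers. A homogeneous basis of $\gr E$ over $\gr K$ containing $1$ lifts
to an orthogonal basis of $E$ containing $1$. Let $c$ be the coefficient
of $1$ in $y$.
\end{proof}

\begin{Lemma}
\label{Le-max}
A valued field whose value group is contained in $\Gamma\subseteq\RR$ has
an extension with value group $\Gamma$ which satisfies \emph{(D)}.
\end{Lemma}

\begin{proof}
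Choose an extension with value group $\Gamma$ and algebraically closed
residue field, and pass to a maximal immediate extension. Maximal fields
are complete and defectless \cite[\S31]{Warner}.
\end{proof}

\begin{Lemma}
\label{Le-desc}
Let $K\subseteq L$ be valued fields and let $G,H$ be $p$-divisible groups
over $\OO_K$. If $f:G_K\to H_K$ extends over $\OO_L$, it extends over
$\OO_K$.
\end{Lemma}

\begin{proof}
The affine algebras of $G[p^n]$ and $H[p^n]$ are free over $\OO_K$, and
the matrix of $f$ has entries in $K\cap\OO_L=\OO_K$.
\end{proof}

%------------------------------------------------------------
\section{Mixed characteristic}

In this section $K$ has characteristic zero and satisfies (D). We
normalise $v(p)=1$. Let $\zeta$ be a primitive $p$-th root of unity and
let $\epsilon=v(\zeta-1)=1/(p-1)$.

Let $F$ be a finite extension of $K(\zeta)$ and let $E/F$ be cyclic of
degree $p$ with generator $\sigma$. Choose $\alpha\in E^*$ with
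$\sigma\alpha=\zeta\alpha$, let $c$ be a nearest point to $\alpha$ in
$F$, and put $\pi=\alpha-c$. Then $\ini(\pi)$ generates $\gr E$ over
$\gr F$, so $1,\pi,\ldots,\pi^{p-1}$ is an orthogonal basis of $E$. We
set
$$
w=v(\pi/\alpha)\geq0,\qquad s=v(\sigma\pi/\pi-1)=\epsilon-w.
$$
Since $\sigma$ acts trivially on the residue field, the residue of
$\sigma\pi/\pi$ is a $p$-th root of unity, thus $s>0$. By orthogonality
and the congruence $\sum_i\sigma^i\equiv(\sigma-1)^{p-1}$ modulo $p$, all
$y\in E$ satisfy
\begin{equation}
\label{Eq-trace}
v(\sigma y-y)\geq v(y)+s,\qquad v(\Tr_{E/F}y)\geq v(y)+(p-1)s.
\end{equation}
The first bound is attained for $y=\pi$, so $s$ and $w$ depend only on
$E/F$. If $w>0$ we can replace $\alpha$ by $\alpha/c$ and then have
$v(\alpha-1)=w$.

The next lemma is a form of an inequality of Hyodo \cite{Hyodo} for
discretely valued fields.

\begin{Lemma}
\label{Le-Hyodo}
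Let $E_2/F$ be cyclic of degree $p^2$ with intermediate field $E_1$. Let
$s_1,w_1$ belong to $E_1/F$ and $s_2,w_2$ to $E_2/E_1$. Then
$w_2\leq w_1/p$ or $s_2\geq\frac32s_1$.
\end{Lemma}

\begin{proof}
We may assume that $w_2>0$. Let $\sigma$ generate $\Gal(E_2/F)$ and
choose $\alpha$ with $\sigma^p\alpha=\zeta\alpha$ and $v(\alpha-1)=w_2$.
The units $a=\alpha^p$ and $b=\sigma\alpha/\alpha$ lie in $E_1$. We have
$\Nm_{E_1/F}b=\zeta$, and $v(a-1)=pw_2$ because $w_2<\epsilon$. Write
$b=1+y$. Then $\Nm(b)-1$ is the sum of $\Nm(y)$ and of traces of
non-empty products of conjugates of $y$. Hence \eqref{Eq-trace} gives
$\epsilon\geq\min(pv(y),v(y)+(p-1)s_1)$, that is,
$$
v(y)\leq\max(\epsilon/p,\;\epsilon-(p-1)s_1)<\epsilon.
$$
It follows that $v(b^p-1)=pv(y)$. On the other hand
$b^p-1=(\sigma-1)(a-1)/a$ has valuation at least $pw_2+s_1$. Thus
$$
w_2\leq v(y)-s_1/p\leq\max(w_1/p,\;\epsilon-(p-1+1/p)s_1),
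$$
which proves the lemma.
\end{proof}

\begin{Prop}
\label{Pr-vanish}
If the cyclotomic character $\chi$ of $\Gal_K$ has infinite image, then
$C(-1)^{\Gal_K}=0$.
\end{Prop}

\begin{proof}
We use normalised traces as in \cite{Tate}. The field
$K_\infty=K(\mu_{p^\infty})$ is a $\ZZ_p$-extension of
$K_0=K(\mu_{2p})$. Let $K_n$ be its layers and let $s_n,w_n$ belong to
$K_n/K_{n-1}$. In both cases of Lemma \ref{Le-Hyodo} we have
$s_{n+1}\geq s_n$. As $0<s_n\leq\epsilon$, the second case occurs only
finitely often, so $\sum w_n$ converges. By \eqref{Eq-trace} the
normalised traces $t_m:K_\infty\to K_m$ satisfy
$$
v(t_my)\geq v(y)-(p-1)\textstyle\sum_nw_n.
$$
Hence they extend to Galois equivariant maps on the completion of
$K_\infty$, and $t_my\to y$ for all $y$ in this completion.

Let $y\in C$ satisfy $\sigma y=\chi(\sigma)y$ for all $\sigma$. By
\cite{Ax} it lies in the completion of $K_\infty$. The algebraic element
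$t_my$ satisfies the same relation, so it is zero. Thus $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-main} in characteristic zero]
Assume that $K$ has no perfectoid subfield. Then $\chi$ has infinite
image, for otherwise $K$ would contain the completed cyclotomic
$\ZZ_p$-extension of $\QQ_p$. A $p$-divisible group $G$ over $\OO_C$ has
a functorial exact Hodge--Tate sequence
$$
0\to\Lie G\otimes C(1)\to T_pG\otimes C\to\omega_{G^\vee}\otimes C\to0,
$$
and by \cite[Theorem B]{SW} a homomorphism $T_pG\to T_pH$ comes from a
homomorphism over $\OO_C$ if it respects the left hand subspaces. Let
$G,H$ be defined over $\OO_K$ and let $f:G_K\to H_K$ be given. The
induced map $\Lie G\otimes C(1)\to\omega_{H^\vee}\otimes C$ is Galois
equivariant, hence zero by Proposition \ref{Pr-vanish}. So $f$ extends by
Lemma \ref{Le-desc}.

Conversely, let $F\subseteq K$ be perfectoid and let $F_1$ be a finite
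Galois extension of $F$ containing $\zeta$. Suppose that
$\sigma\in\Gal(KF_1/K)$ has order $p$. By almost purity
\cite{Scholze} the trace of $\OO_{F_1}$ to $F_1^\sigma$ contains elements
of arbitrarily small valuation. This contradicts \eqref{Eq-trace} for
$KF_1/(KF_1)^\sigma$. Hence the image of $\Gal_K$ in $\Gal_{\QQ_p}$ has
order prime to $p$.

This image acts on the roots of $X^p-p$ by affine transformations of
$\FF_p$, so it fixes a root $\pi$, which then lies in $K$. Let $G$ be the
Lubin--Tate group of $\ZZ_p[\pi]$ for the uniformiser $\pi$. It has
height $p$ and dimension one. Its character on $\Gal_K$ and $\chi$ both
take values in $\mu_{p-1}$, so they are the Kummer characters of
$(-\pi)^{1/(p-1)}$ and $(-p)^{1/(p-1)}$. These agree since
$p/\pi=\pi^{p-1}$. Thus $G$ and $(\mu_{p^\infty})^p$ are isomorphic over
$K$. They are not isomorphic over $\OO_K$ because their dimensions
differ.
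\end{proof}

%------------------------------------------------------------
\section{Discs and rigid elements}

In sections \ref{Se-discs}--\ref{Se-crys} all valued fields have
characteristic $p$, and $K$ satisfies (D).
\label{Se-discs}

\begin{Defn}
Let $E\subset C$ be a finite extension of $K$. A \emph{disc} on $E$
consists of a complete algebraically closed field $L\supseteq C$ and a
ring homomorphism
$$
\tau:E\to L\langle X\rangle
$$
which is isometric for the Gauss norm, such that $\tau(b)$ has constant
term $b$.

Given a disc and $r\in|L^*|$ with $r<1$, let $L_x$ be the completion of
$L(x)$ for the Gauss norm with $|x|=r$, and let $\Omega$ be its completed
algebraic closure. An embedding $j:C\to\Omega$ with $j(b)=\tau(b)(x)$ for
$b\in E$ is called a \emph{displacement}. An element $z\in C$ is
\emph{rigid} if $j(z)\in L$ for all choices of $E$, $\tau$, $r$ and $j$.
\end{Defn}

A disc extends to an isometric homomorphism from $E'$ to
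$P=L\langle X^{1/p^\infty}\rangle$. On $E'$ the map $j$ is the
composition of $\tau$ with evaluation at $x$, which is an injective
$L$-linear map $P\to\Omega$.

The use of discs to detect wild ramification is familiar from the theory
of Abbes and Saito \cite{AS}. We need only the following construction.

\begin{Lemma}
\label{Le-disc}
Let $a\in E^*$ be such that $\ini(a)$ is not a $p$-th power in $\gr E$,
and let $\lambda\in\Fm_C$. There is a disc on $E$ with
$\tau(a)=a(1+\lambda X)$.
\end{Lemma}

\begin{proof}
Let $F_0$ be maximal among the purely inseparable extensions of $E$ in
whose graded ring $\ini(a)$ is not a $p$-th power. If $c\in F_0^*$ and
$\ini(c)$ is not a $p$-th power, then $\gr F_0(c^{1/p})$ is generated by
$\ini(c)^{1/p}$. By maximality $\ini(a)$ lies in
$(\gr F_0)^p[\ini(c)]$. This ring has degree $p$ over $(\gr F_0)^p$, so
it is generated by $\ini(a)$. Hence $\gr F_0=(\gr F_0)^p[\ini(a)]$.

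Let $F$ be a maximal immediate extension of $F_0$. Since $F$ is
defectless we have $[F:F^p]=p$. By induction on $n$, the $a^i$ with
$0\leq i<p^n$ form an orthogonal basis of $F$ over $F^{p^n}$. Let $L$ be
the completed algebraic closure of $F$ and embed $C$ into $L$ over $E$.
The homomorphisms of $F^{p^n}$-algebras
$$
F\to L[X]/(X^{p^n}),\qquad a\mapsto a(1+\lambda X)
$$
are compatible and define $\tau:F\to L[[X]]$. By orthogonality the
coefficient of $X^m$ in $\tau(b)$ has absolute value at most
$|b||\lambda|^m$. So $\tau$ restricts to a disc on $E$.
\end{proof}

\begin{Lemma}
\label{Le-wild}
Let $O\subset C$ be an orbit of $\Gal_K$ which consists of rigid
elements. Then the wild inertia group acts trivially on $O$.
\end{Lemma}

\begin{proof}
For $\delta>0$ the group $\Gal_K$ acts on the finite set of closed balls
of radius $\delta$ that meet $O$. Let $\Gal(E_1/K)$ be the quotient which
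acts faithfully. It suffices to show that its order is prime to $p$.
Suppose that it has an element of order $p$, with fixed field $E$.

Write $E_1=E(y)$ with $y^p-y=a\in E$. By Lemma \ref{Le-near} we may
assume that $\ini(y)\notin\gr E$. We have $|a|>1$ by Hensel's lemma, so
$\ini(a)=\ini(y)^p$ is not a $p$-th power in $\gr E$. By Lemma
\ref{Le-disc} there is a displacement with $j(a)=a+a\lambda x$ and
$|a\lambda x|>1$. The element $y_1=j(y)-y$ satisfies
$y_1^p-y_1=a\lambda x$, thus $\ini(y_1)^p=\ini(a\lambda x)$. Since
$\ini(x)$ is not a $p$-th power in $\gr L_x$ we get $j(y)\notin L_x$.

Hence some $\gamma\in\Gal_{L_x}$ moves $j(y)$. As $j(E)\subseteq L_x$, we
obtain an element $j^{-1}\gamma j$ of $\Gal_E$ which is non-trivial on
$E_1$. But it fixes $O$ pointwise because $j(O)\subseteq L$. This is a
contradiction.
\end{proof}

\begin{Prop}
\label{Pr-rigid}
If there is a rigid element $z\in C$ with $0<|z|<1$ whose Galois orbit is
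finite, then $K$ contains a perfectoid field.
\end{Prop}

\begin{proof}
By \cite{Ax} we have $z\in E'$ for a finite extension $E$ of $K$. We
claim that $z\in E$. Otherwise its distance $\delta$ from $E$ is
positive. Let $q$ be the least power of $p$ for which there is a
$z_1\in E^{1/q}$ with $|z-z_1|<\delta$. Then $z_1$ has distance $\delta$
from $E^{p/q}$. This field satisfies (D), so it contains a nearest point
$c$ to $z_1$. With $a=(z_1-c)^q\in E$ we get
$$
z^q=c^q+a+b,\qquad c^q\in E^p,\qquad|b|<|a|,
$$
and $\ini(a)$ is not a $p$-th power in $\gr E$. Choose a disc as in Lemma
\ref{Le-disc} with $|\lambda a|>|b|$. The coefficient of $X$ is zero in
$\tau(c^q)$, it is $\lambda a$ in $\tau(a)$, and it has absolute value at
most $|b|$ in $\tau(b)$. Thus $\tau(z^q)\in P$ is not constant, so
$j(z)\notin L$. This proves the claim.

The claim applies to all $z^{1/p^n}$, with the same field $E$. Therefore
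$t=\Nm_{E/K}z$ has all its $p$-power roots in $K$, and $K$ contains
$\FF_p((t^{1/p^\infty}))$.
\end{proof}

%------------------------------------------------------------
\section{Period rings}

For a complete perfect valued field $L$ let
$$
\AAA_L=W(\OO_L)[1/p],\qquad\EE_L=W(L)[1/p],
$$
with Frobenius $\varphi$. For $b=\sum[b_n]p^n\in\EE_L$ and $0<\rho<1$ let
$|b|_\rho=\sup|b_n|\rho^n$; for a matrix we take the maximum over its
entries. We have $|\varphi b|_{\rho^p}=|b|_\rho^p$. The elements with
$|b|_\rho<\infty$ for some $\rho$ are called overconvergent. They form a
field $\EE_L^\dagger$ \cite[\S2]{Ked-Slope}.

Let $B_L^+$ be the completion of $\AAA_L$ for the family of all
$|\;|_\rho$. Each of them extends to a multiplicative norm on $B_L^+$,
and reduction to the residue field $k_L$ extends to a homomorphism
$B_L^+\to W(k_L)[1/p]$. When $L$ is algebraically closed we use the
following results of Fargues and Fontaine
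\cite[Chapters 1 and 2, \S4.1, \S11.1]{FF}. Let $q=p^h$ and
$\QQ_q=W(\FF_q)[1/p]$.

\begin{enumerate}
\item[(B1)] The space $(B_L^+)^{\varphi^h=p^d}$ is zero for $d<0$ and
equal to $\QQ_q$ for $d=0$.
\item[(B2)] A finite free $B_L^+$-module with a $\varphi$-linear
automorphism has a basis $(d_i)$ with $\varphi^hd_i=p^{m_i}d_i$ for some
$h\geq1$ and $m_i\in\ZZ$.
\item[(B3)] For $0\neq z\in\Fm_L$ the element $p-[z]$ generates a maximal
ideal of $\AAA_L$ and of $B_L^+$. We call $z$ a \emph{zero} of $y$ if $y$
lies in this ideal. The $z$ which give a fixed ideal form a coset of a
closed subgroup of $1+\Fm_L$ isomorphic to $\ZZ_p$, namely of the group
$\ZZ_p(1)$ of the residue field of that ideal.
\item[(B4)] For $0\neq y\in B_L^+$ the function
$\log\rho\mapsto\log|y|_\rho$ is piecewise affine. Its change of slope at
$\rho$ is the number of ideals $(p-[z])$ with $|z|=\rho$ that contain
$y$, counted with multiplicity.
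\item[(B5)] An element of $W(\OO_L)$ with non-zero images in $\OO_L$ and
in $W(k_L)$ is a unit times a finite product of elements $p-[z]$.
\end{enumerate}

We note three consequences. A non-zero $y\in B_L^+$ acquires no new zeros
when $L$ is enlarged. A non-zero element of $\AAA_L$ has no zeros close
to $0$. A non-zero $y\in(B_L^+)^{\varphi^h=p^d}$ with $d>0$ has a zero,
because the relation $|y|_\rho^q=\rho^{qd}|y|_{\rho^q}$ prevents the
function in (B4) from being affine.

\begin{Lemma}
\label{Le-conv}
Let $y$ be a column vector over $\EE_L$ with $\varphi^h(y)=By$ for a
square matrix $B$.
\begin{enumerate}
\item If $B$ has entries in $\EE_L^\dagger\cap W(L)$, then $y$ is
overconvergent.
\item If $B$ has entries in $\AAA_L$ and $y$ is overconvergent, then $y$
has entries in $\AAA_L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $y$ has entries in $W(L)$. Let $q=p^h$. For (1) we use
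the submultiplicative seminorms
$|b|_{\rho,k}=\max_{n\leq k}|b_n|\rho^n$ on $W(L)$. We have
$$
|y|_{\rho,k}^q=|\varphi^hy|_{\rho^q,k}\leq|\varphi^hy|_{\rho,k}
\leq|B|_\rho|y|_{\rho,k},
$$
so $|y|_\rho^{q-1}\leq|B|_\rho$, which is finite for small $\rho$.

For (2) let $p^cB$ have entries in $W(\OO_L)$. Then
$|y|_\rho^q\leq\rho^{-qc}|y|_{\rho^q}$. Hence $|y|_\rho$ is finite for
all $\rho$, and $|y|_\rho^{q-1}\leq\rho^{-qc}$. Now let $\rho$ tend to
$1$.
\end{proof}

The next lemma is the first step of de Jong's reverse slope filtration
\cite[Proposition 5.5]{deJong}, in dual form.

\begin{Lemma}
\label{Le-reverse}
Let $N\neq0$ be a finite dimensional $\EE_C^\dagger$-vector space with a
$\varphi$-linear automorphism, and let $d/h$ with $h\geq1$ be the
smallest slope of $N\otimes\EE_C$. There is a non-zero linear form
$\ell:N\to\EE_C^\dagger$ with $\ell\varphi^h=p^d\varphi^h\ell$.
\end{Lemma}

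\begin{proof}
By the Dieudonn\'e--Manin classification such a form exists over $\EE_C$,
and $p^{-d}\varphi^h$ preserves a $W(C)$-lattice in $N\otimes\EE_C$. The
lattice has a basis in $N$ because $N$ is $p$-adically dense. Lemma
\ref{Le-conv} (1) applies to the values of $\ell$ on this basis.
\end{proof}

%------------------------------------------------------------
\section{Sections of $F$-crystals}
\label{Se-crys}

Let $M$ be an $F$-crystal over $\OO_K$, by which we mean a finite locally
free crystal on the big crystalline site over $\ZZ_p$ with a Frobenius
isomorphism up to isogeny. Let $f$ be a Frobenius invariant section of
its restriction to $K$.

We use these data only as follows. A \emph{lift} of an $\OO_K$-algebra
$R$ is a $p$-adically complete ring $S$ without $p$-torsion, with
$S/pS=R$, together with a Frobenius lift $\varphi$. For each lift we have
a finite projective $S$-module $M(S)$ with an isomorphism
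$\varphi^*M(S)[1/p]\cong M(S)[1/p]$. If $R$ is a $K$-algebra we have a
$\varphi$-invariant element $f\in M(S)$. Both are compatible with base
change.

\begin{Thm}
\label{Th-crys}
If $K$ contains no perfectoid field, the element $f$ of $M(W(C))$ lies in
$M(W(\OO_C))$.
\end{Thm}

\subsection*{The obstruction space}

For a complete perfect field $L\supseteq K$ let
$$
M_L=M(W(\OO_L))[1/p],\qquad
M_L^\dagger=M_L\otimes_{\AAA_L}\EE_L^\dagger.
$$
Let $\Lambda_L$ be the space of linear forms $a$ on $M_L^\dagger$ with
$a(f)\in\EE_L^\dagger$, and let $N_L\subseteq M_L^\dagger$ be their
common kernel. This is the smallest subspace with
$$
f\in M_L^\dagger+N_L\otimes\EE_L.
$$
In particular $\varphi(N_L)=N_L$.

\begin{Lemma}
\label{Le-base}
We have $N_L=N_{K'}\otimes\EE_L^\dagger$.
\end{Lemma}

\begin{proof}
For $L\subseteq L_1$ we have
$N_{L_1}\subseteq N_L\otimes\EE_{L_1}^\dagger$. After enlarging $L$ we
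may assume that equality holds for all $L_1$. Then for any two
$K'$-embeddings $L\to L_1$ the images of $N_L$ span the same space.
Consider the reduced echelon basis of $N_L$ with respect to a basis of
$M_{K'}$. Each Teichm\"uller coefficient $b$ of its entries has the same
image under the two embeddings.

This implies that $b\in K'$. Indeed, the tensor norm on
$L\otimes_{K'}L$ satisfies $\|y^p\|=\|y\|^p$ as the fields are perfect.
If $b\notin K'$, then $b\otimes1-1\otimes b$ has positive spectral
radius, so by \cite[Theorem 1.3.1]{Berk} it survives under a bounded
homomorphism to a complete valued field, which we may take to be perfect.

Thus $N_L$ comes from a subspace of $M_{K'}^\dagger$. This subspace
contains $N_{K'}$ because $\EE_{K'}\cap\EE_L^\dagger=\EE_{K'}^\dagger$.
\end{proof}

From now on let $N=N_C$. The following lemma plays the role of
\cite[Corollary 8.2]{deJong}.

\begin{Lemma}
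\label{Le-positive}
All slopes of $N\otimes\EE_C$ are positive.
\end{Lemma}

\begin{proof}
Suppose that the smallest slope is $d/h\leq0$, and let $\ell$ be as in
Lemma \ref{Le-reverse}. Choose $g\in M_C^\dagger$ with
$f-g\in N\otimes\EE_C$. Then $g-\varphi^hg\in N$, so $b=\ell(f-g)$
satisfies $\varphi^h(b)=p^{-d}b+c$ with $c\in\EE_C^\dagger$. Lemma
\ref{Le-conv} (1), applied to the vector $(b,p^{-k})$ for large $k$,
shows that $b$ is overconvergent. Hence $f$ lies in
$M_C^\dagger+\Ker(\ell)\otimes\EE_C$, contrary to the minimality of $N$.
\end{proof}

Let $n=\dim N$ and $D=\bigwedge^nM_C$. By Lemma \ref{Le-reverse} the line
$\bigwedge^nN$ has a generator $e$ with $\varphi(e)=p^se$ for an integer
$s$. It is unique up to $\QQ_p^*$, and it lies in $D$ by Lemma
\ref{Le-conv} (2).

\begin{Prop}
\label{Pr-unimod}
If $e$ has non-zero image in $D\otimes W(k_C)[1/p]$, then $f\in M_C$.
\end{Prop}

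\begin{proof}
The ideal $J\subseteq\AAA_C$ generated by the coordinates of $e$
satisfies $\varphi(J)=J$. By the hypothesis and (B5) it contains a finite
product of elements $p-[z]$. So the maximal ideals containing $J$ form a
finite set of ideals $(p-[z])$ which is stable under $z\mapsto z^p$. As
the ideal determines $|z|$, this set is empty. Hence there is an
$\eta\in\bigwedge^nM_C^\vee$ with $\eta(e)=1$.

The vector $e\wedge f$ is overconvergent and is an eigenvector of
$\varphi$, so it lies in $\bigwedge^{n+1}M_C$ by Lemma \ref{Le-conv} (2).
Up to sign, its contraction with $\eta$ is an element $g\in M_C$ with
$f-g\in N\otimes\EE_C$. By Lemma \ref{Le-positive} the sequence
$\varphi^k(g)$ converges to $f$ in the $p$-adic topology of
$M_C\otimes\EE_C$, in which $M_C$ is closed.
\end{proof}

\subsection*{Transport along a disc}

The next proposition is the place where we use that $f$ is defined over
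$K$. Its proof begins with Dwork's trick; compare the lifting theorem for
windows \cite[Theorem 3.2]{Lau}, which is applied there to the same
contraction $X\mapsto X^p$.

\begin{Prop}
\label{Pr-transport}
For every displacement $j:C\to\Omega$ there is a $\varphi$-equivariant
isomorphism
$$
u:D\otimes_{\AAA_C}B_\Omega^+\to D\otimes_{\AAA_C,j}B_\Omega^+
$$
such that $u(e)$ and $j(e)=e\otimes1$ are linearly dependent. The first
tensor product is formed with the inclusion
$C\subseteq L\subseteq\Omega$.
\end{Prop}

\begin{proof}
Replacing $K$ by a finite extension does not change $N$ or $e$, so we may
assume that $\tau$ is a disc on $K$. Choose $0\neq\varpi\in\Fm_K$. Let
$S$ be the $(p,[\varpi])$-adic completion of $W(\OO_L)[X]$ with
$\varphi(X)=X^p$, and let $S_1$ be the $p$-adic completion of
$S[1/[\varpi]]$. These are lifts of $\OO_L\langle X\rangle$ and
$L\langle X\rangle$, viewed as $\OO_K$-algebras by $\tau$. The module
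$M(S)$ is free because the kernel of $S\to k_L[X]$ lies in the Jacobson
radical. We fix a basis; for $X=0$ it gives a basis of $M_L$. Let $\Phi$
be the matrix of Frobenius and let $\Phi_0$ be its constant term. The
section $f$ gives a vector $f(X)$ over $S_1\subset W(L)[[X]]$ whose
constant term $f_0$ represents $f\in M_L\otimes\EE_L$.

The map $U\mapsto\Phi\varphi(U)\Phi_0^{-1}$ is an $X$-adic contraction on
the set of matrices over $\AAA_L[[X]]$ with constant term $1$. Let
$U=\sum u_mX^m$ be its fixed point. Modulo $X^{p^k}$ it is obtained from
$1$ by $k$ iterations. So there is a constant $c$ such that $p^{ck}u_m$
has entries in $W(\OO_L)$ for $m<p^k$. The same argument applies to
$U^{-1}$. Thus both series converge in $B_\Omega^+$ at $X=[x]$, and
$U([x])$ is a $\varphi$-equivariant isomorphism from
$M_C\otimes B_\Omega^+$ to $M_C\otimes_jB_\Omega^+$. Let $u$ be its
$n$-th exterior power. The vector $f(X)-Uf_0$ has no constant term and is
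fixed by $\Phi\varphi$, so
\begin{equation}
\label{Eq-const}
f(X)=Uf_0.
\end{equation}

Let $P^\circ$ be the unit ball of $P=L\langle X^{1/p^\infty}\rangle$. The
ring $W(P^\circ)$ is the $(p,[\varpi])$-adic completion of
$W(\OO_L)[X^{1/p^\infty}]$, and we have maps of lifts $S\to W(P^\circ)$
and $S_1\to W(P)$. Each element of $W(P)[1/p]$ has an expansion
$\sum b_iX^i$ with $i\in\ZZ[1/p]_{\geq0}$ and $b_i\in\EE_L$. The formal
expansions of this shape form a module over $\EE_L[[X]]$, compatibly with
multiplication by $S_1$.

Let $\FFF_\rho$ be the completion of the fraction field of $\AAA_\Omega$
for $|\;|_\rho$. It contains $B_\Omega^+$ and the ring of all
$\sum[b_k]p^k\in\EE_\Omega$ with $|b_k|\rho^k\to0$. For such an element
$b$ of $\EE_{K'}$ we have
$$
\tau(b)=\sum_{b_k\neq0}p^k[b_k]\,[\tau(b_k)/b_k],\qquad
\tau(b_k)/b_k\in P^\circ.
$$
Hence the coefficients of $\tau(b)$ are overconvergent and tend to zero
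for $|\;|_\rho$, and its expansion converges in $\FFF_\rho$ at $X=[x]$ to
$j(b)$. The corresponding statements hold for the product of $\tau(b)$
with an element of $W(P^\circ)$.

Now choose a basis of $\Lambda_{K'}$ consisting of forms $a$ with
$a(f)\in\{0,1\}$, and write $e=e_1\wedge\ldots\wedge e_n$ with
$e_k\in N$. Let $\rho$ be so small that the coordinates of these finitely
many forms and vectors satisfy the above convergence condition. In the
basis of $M(S)$, each $\tau(a)$ is a row vector over $W(P)[1/p]$, and
\eqref{Eq-const} gives
$$
\tau(a)Uf_0=\tau(a)f(X)=\tau(a(f))\in\{0,1\}.
$$
The coefficients of $\tau(a)U$ are overconvergent row vectors, and each
of them takes the value $0$ or $1$ on $f_0$. So they lie in $\Lambda_L$.
By Lemma \ref{Le-base} they vanish on all $e_k$. Evaluation at $X=[x]$
gives
$$
j(a)\,U([x])\,e_k=0\quad\text{in }\FFF_\rho.
$$
Again by Lemma \ref{Le-base}, the $j(e_k)$ are a basis of the common
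kernel of the forms $j(a)$. Therefore $u(e)$ is a multiple of $j(e)$ over
$\FFF_\rho$.
\end{proof}

\subsection*{Zeros of the Pl\"ucker vector}

\begin{Prop}
\label{Pr-zeros}
If $e$ maps to zero in $D\otimes W(k_C)[1/p]$, there is a rigid element
$z\in C$ with $0<|z|<1$ whose Galois orbit is finite.
\end{Prop}

\begin{proof}
Choose a basis $(d_i)$ of $D\otimes B_C^+$ as in (B2), let $q=p^h$, and
write $e=\sum y_id_i$. Then $\varphi^hy_i=p^{sh-m_i}y_i$. Let $m$ be the
largest $m_i$ with $y_i\neq0$. By the hypothesis no $y_i$ is a unit, so
$m<sh$ by (B1). Let
$$
Y\subseteq(B_C^+)^{\varphi^h=p^{sh-m}}
$$
be the $\QQ_q$-span of the $y_i$ with $m_i=m$, and let $Z$ be the set of
all zeros of non-zero elements of $Y$. It is non-empty and stable under
$z\mapsto z^q$.

We will use the following remark over $B_C^+$ and over $B_\Omega^+$. Let
$(d_i')$ and $(d_i'')$ be two bases of a module on which $\varphi^h$ has
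the eigenvalues $p^{m_i}$. By (B1) the coefficient of $d_k'$ in $d_i''$
is zero if $m_k>m_i$ and lies in $\QQ_q$ if $m_k=m_i$, and vice versa.
Hence, for a vector whose coordinates vanish when $m_i>m$, the
$\QQ_q$-span of the coordinates with $m_i=m$ is the same for both bases.

For $\sigma\in\Gal_K$ we have $\sigma N=N$, so
$\sigma e=\sum\sigma(y_i)\sigma(d_i)$ lies in $\QQ_p^*e$. By the remark,
$Y$ and $Z$ are Galois stable.

Next we show that each $z\in Z$ is rigid. Let $b\in\AAA_C$ be a non-zero
coordinate of $e$ in a basis of $D$. After replacing $z$ by some
$z^{q^k}$ we may assume that $z$ is not a zero of $b$. For a displacement
$j$, Proposition \ref{Pr-transport} gives $j(b)u(e)=b'j(e)$ with
$0\neq b'\in B_\Omega^+$. The remark, applied to the bases $u(d_i)$ and
$j(d_i)$, shows that
$$
j(b)\,Y=b'\,j(Y).
$$
Let $z$ be a zero of $0\neq y\in Y$, and write $b'j(y)=j(b)y'$ with
$0\neq y'\in Y$. Then $j(z)$ is a zero of $y'$. Since $y'$ acquires no
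new zeros over $\Omega$ we get $j(z)\in C\subseteq L$.

It remains to show that the orbit of $z$ is finite. As the residue field
of $K$ is separably closed, by the Schur--Zassenhaus theorem $\Gal_K$ is
the semidirect product of the wild inertia group and a closed subgroup
$T$ of order prime to $p$. The first factor acts trivially on $Z$ by
Lemma \ref{Le-wild}. A continuous homomorphism from a closed subgroup of
$T$ to a $p$-adic Lie group has finite image. Hence an open subgroup of
$T$ acts trivially on $Y$. It permutes the finitely many ideals
$(p-[z'])$ with $|z'|=|z|$ that contain $y$, so a smaller open subgroup
fixes $(p-[z])$. By (B3) this subgroup acts on a coset containing $z$
through the affine group $\ZZ_p\rtimes\ZZ_p^*$, and thus through a finite
group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-crys}]
By Propositions \ref{Pr-rigid} and \ref{Pr-zeros} the hypothesis of
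Proposition \ref{Pr-unimod} holds. So $f$ lies in
$M_C\cap M(W(C))=M(W(\OO_C))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-main} in characteristic $p$]
Assume that $K$ has no perfectoid subfield. Let $\DD$ be the crystalline
Dieudonn\'e functor \cite{BBM} and let $M=\DD(H)^\vee\otimes\DD(G)$. A
homomorphism $G_K\to H_K$ gives a section $f$ as above. By Theorem
\ref{Th-crys} it induces a homomorphism of Dieudonn\'e modules over
$W(\OO_C)$. Over a perfect valuation ring, $p$-divisible groups are
anti-equivalent to finite free Dieudonn\'e modules \cite{Berthelot}.
Hence the homomorphism extends over $\OO_C$, and Lemma \ref{Le-desc}
applies.

The converse rests on a well-known example. If $K$ has a perfectoid
subfield, it contains $F=\FF_p((t^{1/p^\infty}))$ with $0<|t|<1$. Let $G$
over $\FF_p[[t]]$ be the universal deformation in characteristic $p$ of a
one-dimensional formal group of height two. Its generic fibre is
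ordinary, so over the perfect field $F$ it is a sum of two groups of
height one. The corresponding idempotent does not extend over $\OO_K$
because the special fibre is simple.
\end{proof}

%------------------------------------------------------------
\section{Value groups and good reduction}

\begin{proof}[Proof of Theorem \ref{Th-groups}]
The value group of a perfectoid field is non-zero and $p$-divisible, and
in characteristic zero it contains $v(p)$. So under the stated condition
no field with value group $\Gamma$ has a perfectoid subfield. The Tate
property follows from Theorem \ref{Th-main} and Lemmas \ref{Le-max} and
\ref{Le-desc}.

If the condition fails, $\Gamma$ contains the value group of
$\FF_p((t^{1/p^\infty}))$ for a suitable $v(t)$, or of the completion of
$\QQ_p(p^{1/p^\infty})$, respectively. Apply Lemma \ref{Le-max} to this
field and then use Theorem \ref{Th-main}.
\end{proof}

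\begin{Cor}
\label{Co-domains}
Let $R$ be an intersection of valuation rings of finite rank of its
fraction field. Assume that $p^\infty\Delta=0$ for every quotient
$\Delta$ of two consecutive convex subgroups of their value groups. Then
$R$ has the Tate property.
\end{Cor}

This applies in particular to every valuation ring with finitely
generated value group.

\begin{proof}
As in Lemma \ref{Le-desc} we may assume that $R$ is a valuation ring. We
use induction on the rank. Let $\mathfrak p$ be the prime of height one.
A homomorphism $f$ of generic fibres extends over $R_{\mathfrak p}$, by
Theorem \ref{Th-groups} if $p\in\mathfrak p$, and because the groups are
\'etale otherwise. Its reduction modulo $\mathfrak p$ extends over
$R/\mathfrak p$ by induction. So the matrices of $f$ have entries in the
inverse image of $R/\mathfrak p$ in $R_{\mathfrak p}$, which is $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-good}]
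If $0<v(t)\in p^\infty\Gamma$, the class of $t$ in
$\varprojlim K^*/K^{*p^n}$ comes from
$\varprojlim\OO_K^*/\OO_K^{*p^n}$. By Kummer theory the $p$-divisible
group of the Tate curve with parameter $t$ extends to $\OO_K$, so (2)
fails.

Assume that $p^\infty\Gamma=0$; the value groups of finite extensions of
$K$ have the same property. We follow the usual argument for discrete
valuations. Let $A$ be an abelian variety and let $G$ extend
$A[p^\infty]$. By the uniformisation theorem \cite{BL}, over a finite
Galois extension $K_1$ the analytic group of $A$ is the quotient of the
generic fibre of $\mathcal G$ by a split lattice $Q$, where $\mathcal G$
is an extension of an abelian scheme by a split torus of some rank $r$
over $\OO_{K_1}$. Let $K_2\supseteq K_1$ satisfy (D) and have the same
value group $\Gamma_1$ as $K_1$. The valuation defines a homomorphism
$\nu:\mathcal G(K_2)\to\Gamma_1^r$ which is zero on
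$\mathcal G(\OO_{K_2})$ and injective on $Q$. Over $K_2$ there is an
exact sequence
$$
0\to\mathcal G[p^\infty]\to G\to Q\otimes\QQ_p/\ZZ_p\to0,
$$
in which the fibre of $G[p^n]$ over $\lambda\otimes p^{-n}$ is the Kummer
torsor of $\lambda\in Q$.

By Theorem \ref{Th-groups} the second map extends over $\OO_{K_2}$. At
each finite level its fibres are open, closed and non-empty, so it is
faithfully flat. Its kernel is therefore a $p$-divisible group, equal to
$\mathcal G[p^\infty]$ by Theorem \ref{Th-groups}. Hence the Kummer class
of $\lambda$ comes from $H^1(\OO_{K_2},\mathcal G[p^n])$. We have
$H^1(\OO_{K_2},\mathcal G)=0$ since $\mathcal G$ is smooth and
$\OO_{K_2}$ is strictly henselian. Thus $\lambda$ lies in
$\mathcal G(\OO_{K_2})+p^n\mathcal G(K_2)$ for all $n$, which gives
$\nu(\lambda)=0$. So $Q=0$, and $A_{K_1}$ extends to an abelian scheme.

Let $l\geq3$ be a prime different from $p$. We may assume that $K_1$
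contains $K(A[l])$. By Theorem \ref{Th-groups} the $p$-divisible group of
the abelian scheme is $G\otimes\OO_{K_1}$, compatibly with the Galois
action. So the inertia group of $K_1/K$ acts trivially on the
$p$-divisible group of the special fibre, hence on the special fibre
itself, and hence on $A[l]$. Let $K_0$ be its fixed field. With a
polarisation and a level $l$ structure, $A$ defines a $K_0$-point of a
fine moduli scheme. This point extends over $\OO_{K_1}$ and therefore
over $\OO_{K_0}$. By \'etale descent $A$ has good reduction over $K$.
\end{proof}

%------------------------------------------------------------
\end{document}
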